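\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\def\MN{{\mathbb{N}}}
\def\MZ{{\mathbb{Z}}}
\def\MR{{\mathbb{R}}}
\def\CO{{\mathcal{O}}}
\def\CE{{\mathcal{E}}}
\def\CW{{\mathcal{W}}}
\def\CP{{\mathcal{P}}}
\def\NP{{\mathbf{NP}}}
\def\BGLP{{\mathbf{BGLP}}}
\def\XC{{\mathbf{X3C}}}
\def\DNM{{\mathbf{DNM}}}

\title{Geodesic problem in $\SL_n(\MZ)$ and in polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$, the word length of a matrix in $\SL_n(\MZ)$ with respect to the elementary matrices is determined, up to a constant factor, by the size of its entries. We prove that the exact length is hard to find: for every fixed $n\ge5$ the bounded geodesic length problem is $\NP$-complete. The same holds in an explicit polycyclic group. Both reductions rest on exponential subgroup distortion.

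\noindent
{\bf Keywords.}
Geodesic problem, elementary matrices, polycyclic groups, subgroup distortion, $\NP$-completeness.

\noindent
{\bf 2020 Mathematics Subject Classification.} 20F10, 20F65, 20H05, 20F16, 68Q17.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The geodesic problem asks for a shortest word that represents a given element of a finitely generated group. Myasnikov, Roman'kov, Ushakov, and Vershik~\cite{MRUV} studied its complexity in free solvable groups, and Elder and Rechnitzer~\cite{ER} showed that its search and decision versions are polynomial time equivalent. The problem also appears in cryptography based on polycyclic groups, see the survey~\cite{GK}. For $\SL_n(\MZ)$ with $n\ge 3$, the approximate version is well understood. Lubotzky, Mozes, and Raghunathan~\cite{LMR} proved that the word length of a matrix is comparable to the logarithm of its norm, and Riley~\cite{Riley} gave an explicit construction of words that are optimal up to a constant factor.

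Here we show that the exact problem in $\SL_n(\MZ)$, with the elementary matrices as generators, is $\NP$-complete for every fixed $n\ge5$ (Theorem~\ref{th:sl}). In particular, it is $\NP$-hard to find the least number of additions and subtractions of rows that reduce a $5\times5$ integer matrix of determinant $1$ to the identity. We also show that the problem is $\NP$-complete in a polycyclic group with its natural generators (Theorem~\ref{th:polycyclic}). To our knowledge, hardness was not previously known for $\SL_n(\MZ)$ with any fixed $n$, or for any polycyclic group. Our method does not cover $n=3$ and $n=4$.

\subsection{Geodesic problem}

For a group $G$ with a finite generating set $X$, let $|g|_X$ be the length of a shortest word in $X^{\pm1}$ that represents $g\in G$.

\medskip
\noindent{\bf The bounded geodesic length problem $\BGLP(G,X)$:}
Given a word representing $g\in G$ and a number $N\in\MN$, decide whether $|g|_X\le N$.

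\medskip
If $G$ is a group of integer matrices, then its word problem is solvable in polynomial time, so $\BGLP(G,X)\in\NP$. Geodesics can be found in polynomial time in virtually nilpotent groups, whose balls can be listed, in hyperbolic groups such as $\SL_2(\MZ)$~\cite{Epstein}, and in the groups $BS(1,p)$ with the standard generators~\cite{Elder}. Finding them is $\NP$-hard in:
\begin{enumerate}[(a)]
\item wreath products such as $\MZ_2\wr\MZ^2$~\cite{Parry,KM};
\item free metabelian groups of rank at least $2$~\cite{MRUV};
\item braid groups, when the number of strands is unbounded~\cite{PR};
\item finite permutation groups given by generators~\cite{EG}.
\end{enumerate}
The groups in (a) and (b) are not finitely presented, and in (c) and (d) the group is part of the input.

We start from the idea by which Nikolaev and Ushakov~\cite{NU} proved that subset sum is $\NP$-complete in every polycyclic group that is not virtually nilpotent. In an exponentially distorted abelian subgroup, widely spaced conjugates have short words and yet satisfy no linear relation with small coefficients. A single equality in the group can therefore encode a whole system of zero-one equations. In the subset sum problem, the admissible factors and their order are supplied with the input. In the geodesic problem the input is one element, and all words compete. We overcome this by using the idea of~\cite{NU} twice, on different scales. On the large scale, we write into one matrix a list of rows that every short word for it must produce, in a prescribed order. On the small scale, these rows encode a covering problem.

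Two other ingredients have well-known precedents. Fibonacci words in elementary matrices are the basis of~\cite{Riley}, and bounding the number of additions by the growth of minors goes back to Morgenstern~\cite{Morgenstern}.

\subsection{Exact cover and numerical matching}

We reduce from two problems. The first one is $\NP$-complete by \cite[Problem SP2]{GJ}. It is a version of the zero-one equation problem used in~\cite{NU}.

\medskip
\noindent{\bf Exact cover by triples ($\XC$):}
Given a list of three-element subsets of $\{1,\ldots,3m\}$, decide whether some $m$ of them cover $\{1,\ldots,3m\}$.

\medskip
The second one is $\NP$-complete, with numbers written in unary, by~\cite{HWW}.

\medskip
\noindent{\bf Distinct numerical matching with target sums ($\DNM$):}
Given $3m$ distinct positive integers $a_i,b_i,c_i$, $1\le i\le m$, with $\sum a_i+\sum b_i=\sum c_i$, decide whether they can be split into $m$ triples $(a_i,b_j,c_k)$ with $a_i+b_j=c_k$.

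\section{Preliminary results on elementary matrices}\label{sec:prelim}

The goal of this section is Proposition~\ref{pr:small_excess}, which describes certain words that stretch a vector almost as fast as possible. Throughout the paper, $n\ge5$ is fixed.

Let $e_{ij}$, $i\ne j$, be the matrix that adds row $j$ to row $i$ under left multiplication, and let $\CE=\{e_{ij}^{\pm1}\}$. In a word $s_N\cdots s_1$ we think of $s_1$ as the first step. Let $\CW$ be the group of signed permutation matrices. For an invertible integer matrix $g$ of any size, put
\[
\ell(g)=\min\{N \mid g=\pi s_N\cdots s_1,\ \pi\in\CW,\ s_t\in\CE\}.
\]
Since $\CW$ normalizes $\CE$, the function $\ell$ is subadditive, and it is invariant under inversion and under multiplication by $\CW$ on either side. For $g\in\SL_n(\MZ)$ we have $\ell(g)\le|g|_\CE$. All our lower bounds will be proved for $\ell$.

Let $\varphi=(1+\sqrt5)/2$ and $\CO=\MZ[\varphi]\subset\MR$. A bar denotes the Galois conjugation, so $\bar\varphi=-\varphi^{-1}$. The units of $\CO$ are the numbers $\pm\varphi^\tau$, $\tau\in\MZ$. Since $\xi\bar\xi\in\MZ$ for $\xi\in\CO$,
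\begin{equation}\label{eq:norm}
\xi\in\CO \ \mbox{ and }\ |\xi|\cdot|\bar\xi|<1\quad\mbox{imply}\quad\xi=0.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm and for the corresponding operator norm. Put
\[
Q=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad q=Q\oplus I_{n-2},\qquad f=(\varphi,1,0,\ldots,0)^\top.
\]
Then $\ell(q)=1$ and $qf=\varphi f$. The vectors $f$ and $\bar f$ are orthogonal and have norm less than~$2$.

\begin{lemma}\label{le:letters}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item $\|g\|\le\varphi^{\ell(g)}$ and $\|{\wedge^2}g\|\le\varphi^{\ell(g)}$ for every $g\in\GL_n(\MZ)$.
\item There is $c>0$ such that $\|s's\|\le\varphi^{2-c}$ for all $s,s'\in\CE$ with $s'\ne s^\top$.
\item For every $s\in\CE$ there is $\rho\in\CW$ with $s^\top s=\rho^{-1}q^2\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The singular values of $s\in\CE$ are $\varphi,1,\ldots,1,\varphi^{-1}$, and elements of $\CW$ are orthogonal. This gives (a).

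Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis and let $s=e_{ij}^{\varepsilon}$. The only line stretched by $s$ by the factor $\varphi$ is spanned by $\mathbf e_i+\varepsilon\varphi\mathbf e_j$, and this line determines $s$. Its image under $s$ is spanned by $\mathbf e_j+\varepsilon\varphi\mathbf e_i$, so it is the line of $s^\top$. Hence $\|s's\|=\varphi^2$ only if $s'=s^\top$. As $\CE$ is finite, (b) follows.

Finally, every $s\in\CE$ is conjugate under $\CW$ to $e_{21}$, and $e_{12}e_{21}=q^2$.
\end{proof}

Let $\CP$ be the stabilizer of the line $\MR f$ in $\GL_n(\MZ)$. If $g\in\CP$, then $gf=\mu(g)f$ for a unit $\mu(g)=\pm\varphi^{\tau(g)}$ of $\CO$. The vector $gf$ determines the first two columns of~$g$, so
\[
g=\begin{pmatrix}\pm Q^{\tau(g)}&Y\\0&M(g)\end{pmatrix},\qquad M(g)\in\GL_{n-2}(\MZ).
\]
The maps $\mu,\tau,M$ are homomorphisms. We record the block $Y$ by the row
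\[
\eta(g)=\mu(g)^{-1}(\varphi,1)\,Y\in\CO^{n-2}.
\]
An entry of $\eta(g)$ is zero if and only if the corresponding column of $Y$ is zero. Block multiplication gives
\begin{equation}\label{eq:cocycle}
\eta(g'g)=\eta(g)+\mu(g)^{-1}\eta(g')M(g).
\end{equation}
Define the \emph{excess} of $g\in\CP$ as $\delta(g)=\ell(g)-\tau(g)$. It is an integer, and it is nonnegative by Lemma~\ref{le:letters}(a).

\begin{lemma}\label{le:sizes}
For $g\in\CP$ we have
\[
\|M(g)\|\le\varphi^{\delta(g)},\qquad \|\eta(g)\|\le2\varphi^{\delta(g)},\qquad \|\overline{\eta(g)}\|\le2\varphi^{\ell(g)}.
\]
\end{lemma}
\begin{proof}
The second inequality follows from $\|f^\top g\|\le2\varphi^{\ell(g)}$. Let $v\in\MR^n$ be a unit vector whose first two coordinates are zero. By Lemma~\ref{le:letters}(a),
\[
\varphi^{\tau(g)}\|f\wedge gv\|=\|gf\wedge gv\|\le\varphi^{\ell(g)}\|f\|.
\]
So the component of $gv$ orthogonal to $f$ has norm at most $\varphi^{\delta(g)}$. Its last $n-2$ coordinates give the first inequality. Its scalar product with $\bar f$ gives the third, since $|\overline{\mu(g)}|^{-1}=\varphi^{\tau(g)}$.
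\end{proof}

\begin{proposition}\label{pr:small_excess}
Let $g\in\CP$ and $\eta(g)\neq0$. Then $\delta(g)\ge1$. If $\delta(g)=1$, then $M(g)\in\CW$ and $\eta(g)$ has exactly one nonzero entry. If $\delta(g)=2$, then $\ell(M(g))\le1$.
\end{proposition}
\begin{proof}
Assume that $\delta=\delta(g)\le2$. Write $g=\pi s_N\cdots s_1$ with $N=\tau(g)+\delta$, and follow the vectors $x_t=s_t\cdots s_1f$. Each step adds one coordinate, the source, to another one, the target, or subtracts it. Call a step \emph{idle} if its source is zero, \emph{opening} if it turns a zero target into a nonzero one, and \emph{closing} if it turns a nonzero target into zero.

Idle and closing steps do not increase the norm of the vector. An opening step multiplies it by at most $\sqrt2<\varphi$, and any step multiplies it by at most $\varphi$. Since $\|x_N\|=\varphi^{N-\delta}\|x_0\|$, we obtain
\begin{equation}\label{eq:count}
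\#\{\mbox{idle steps}\}+\#\{\mbox{closing steps}\}\le\delta,
\end{equation}
and the inequality is strict if there is an opening step. Both $x_0$ and $x_N$ have exactly two nonzero coordinates, so the numbers of opening and closing steps are equal.

Suppose there is an opening step. Then $\delta=2$, there is exactly one opening step, say with target $i$, and there are no idle steps. It follows that both indices of every $s_t$ lie in $\{1,2,i\}$. For each $j\notin\{1,2,i\}$, the matrix $g$ therefore has an entry $\pm1$ in column $j$ that is the only nonzero entry in its row and in its column. This entry is not in the first two rows, because the block $\pm Q^{\tau(g)}$ has no zero rows. So $M(g)$ has at least $n-3$ such entries. Since $\det M(g)=\pm1$, we get $M(g)\in\CW$.

Suppose now that there are no opening steps, and hence no closing steps. Then every $x_t$ has support $\{1,2\}$, so $\pi$ is block diagonal. The steps that are not idle have both indices in $\{1,2\}$, and the idle steps have source at least $3$. Thus all $s_t$ are block upper triangular. As $\eta(g)\ne0$, some idle step has its target in $\{1,2\}$, so $\delta\ge1$. Up to $\CW$, the block $M(g)$ is a product of the remaining idle steps, and~\eqref{eq:count} yields $\ell(M(g))\le\delta-1$. If $\delta=1$, there is only one idle step, and the only nonzero column of $Y$ is the one given by its source.
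\end{proof}

\section{Distortion in $\MZ^2\rtimes\MZ$}\label{sec:distortion}

Identify a row $(a,b)\in\MZ^2$ with $a\varphi+b\in\CO$. Right multiplication by $Q$ then becomes multiplication by $\varphi$. If a row $y$ corresponds to $\zeta$, then $|\zeta|,|\bar\zeta|\le2\|y\|$.

The next two lemmas express the two halves of the idea of~\cite{NU} in the group $\MZ^2\rtimes_Q\MZ$: large vectors have short words, and widely spaced powers of $\varphi$ are independent. Both are standard. The second one is a simple case of the gap principle for lacunary polynomials~\cite{Lenstra}.

\begin{lemma}\label{le:short_words}
Let $4\le j<n$, and let $q'$ act as $Q$ on the coordinates $j,j+1$ and trivially on the others. Given $a,b\in\MZ$ in binary, one can compute in polynomial time a word in $q'$ and $e_{3,j+1}$ that represents $e_{3j}^ae_{3,j+1}^b$ and has exponent sum $0$ in $q'$.
\end{lemma}
\begin{proof}
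The integers $\varphi^h+\bar\varphi^h$, $h\ge1$, form the sequence $1,3,4,7,\ldots$, in which each term is at most three times the previous one. Expanding $|a|$ and $|b|$ greedily in these integers, we write $a\varphi+b$ as a sum of terms $\pm\varphi^h$. The number of terms and all $|h|$ are $O(\log(2+|a|+|b|))$. The term $\pm\varphi^h$ is realized by the word $(q')^{-h}e_{3,j+1}^{\pm1}(q')^h$.
\end{proof}

\begin{lemma}\label{le:gap}
Let $\sum_{i=0}^{J'}\beta_i\varphi^{h_i}=0$, where $J'\le J$, $h_i\in\MZ$, $\beta_i\in\CO$, and $|\beta_i|,|\bar\beta_i|\le H$. If $\beta_0\ne0$, then $|h_i-h_0|\le\log_\varphi(2JH^2)$ for some $i\ge1$.
\end{lemma}
\begin{proof}
Suppose not. We may assume that $h_0=0$, and $H\ge1$ by~\eqref{eq:norm}. Let $\alpha$ and $\gamma$ be the sums of the terms with $h_i<0$ and $h_i>0$, respectively. Then $|\alpha|$ and $|\bar\gamma|$ are less than $1/(2H)$. From $\beta_0+\alpha+\gamma=0$ we get $|\bar\alpha|,|\gamma|\le2H$. By~\eqref{eq:norm}, $\alpha=\gamma=0$. Hence $\beta_0=0$, a contradiction.
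\end{proof}

\section{Prescribing the course of a geodesic}\label{sec:prescribing}

We now use the first two rows of a matrix as a clock. If $\eta(A)$ is a sum of widely spaced terms, then a word of small excess for $A$ has to produce these terms one by one.

\begin{proposition}\label{pr:clock}
There is an integer $C>0$ with the following property. Let $1\le R\le\Delta$ be integers, let $L=C\Delta^2$, and let $v_1,\ldots,v_R\in\MZ^{n-2}$ be rows with $\|v_r\|\le\varphi^\Delta$. Put $\eta_r=\sum_{i=1}^r\varphi^{-iL}v_i$. Suppose that $A\in\CP$ satisfies
\[
\mu(A)=\varphi^{RL},\qquad\eta(A)=\eta_R,\qquad\delta(A)\le\Delta.
\]
Then $A=g_R\cdots g_1$ for some $g_r\in\CP$ such that $\sum_r\delta(g_r)\le\Delta$ and $\eta(g_r\cdots g_1)=\eta_r$ for every $r$.
\end{proposition}
\begin{proof}
Take $C\ge20/c+10$, where $c$ is given by Lemma~\ref{le:letters}, and put $D=5\Delta$. Write $A=\pi s_N\cdots s_1$ with $N=\ell(A)$, so that $RL\le N\le RL+\Delta$.

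Call $t$ a \emph{break} if $s_{t+1}\ne s_t^\top$, and let $b$ be the number of breaks. Breaks of the same parity give disjoint pairs of letters, so $\varphi^{RL}\le\|A\|\le\varphi^{N-cb/2}$. Hence $b\le2\Delta/c$ and $L\ge2D(b+1)$.

Fix $1\le r<R$. Among the $L$ letters $s_t$ with $rL<t\le(r+1)L$ there are $2D$ consecutive ones with no break between them. By Lemma~\ref{le:letters}(c), we obtain
\[
A=G'q^{2D}G,\qquad G=\rho s_a\cdots s_1,\qquad\ell(G')\le N-a-2D,
\]
where $\rho\in\CW$ and $rL\le a\le(r+1)L-2D$. We claim that $G\in\CP$ and $\eta(G)=\eta_r$.

Let $x=Gf$ and $x'=q^{2D}x$. These vectors lie in $\CO^n$, and $\|x\|\le2\varphi^a$. Conjugating the equality $G'x'=\varphi^{RL}f$, we get $\bar x'=\bar\varphi^{RL}(G')^{-1}\bar f$. Therefore
\[
\|\bar x'\|\le2\varphi^{N-a-2D-RL}\le2\varphi^{\Delta-a-2D}.
\]
For $j\ge3$ the coordinates $x_j$ and $x'_j$ are equal, so $|x_j\bar x_j|\le4\varphi^{\Delta-2D}<1$, and $x_j=0$ by~\eqref{eq:norm}. The number $\xi=\bar f^\top x'=\varphi^{-2D}\bar f^\top x$ satisfies
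\[
|\xi|\le4\varphi^{a-2D},\qquad|\bar\xi|=|f^\top\bar x'|\le4\varphi^{\Delta-a-2D},
\]
so it is also zero. Thus $x$ is supported on the first two coordinates and is orthogonal to $\bar f$. This means that $x\in\MR f$, so $G\in\CP$ and $G'\in\CP$.

Next, from $\tau(G)+\tau(G')=RL-2D$ we obtain $\delta(G)+\delta(G')\le\Delta$ and $\tau(G)\ge a-\Delta$. By~\eqref{eq:cocycle},
\[
\eta(A)-\eta(G)=\mu(G)^{-1}\varphi^{-2D}\eta(G')M(G).
\]
Lemma~\ref{le:sizes} now gives
\[
\|\eta(A)-\eta(G)\|\le2\varphi^{2\Delta-a-2D},\qquad\|\overline{\eta(G)}\|\le2\varphi^a.
\]
On the other hand, summing geometric series, we find
\[
\|\eta(A)-\eta_r\|\le2\varphi^{\Delta-(r+1)L}\le2\varphi^{\Delta-a-2D},\qquad
\|\bar\eta_r\|\le2\varphi^{\Delta+rL}\le2\varphi^{\Delta+a}.
\]
So every entry $\zeta$ of $\eta(G)-\eta_r$ satisfies $|\zeta\bar\zeta|\le16\varphi^{3\Delta-2D}\le16\varphi^{-7}<1$. By~\eqref{eq:norm}, the claim follows.

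Denote the above $G$ and $a$ by $G_r$ and $a_r$, and put $G_0=I$, $a_0=0$, $G_R=A$, $a_R=N$. The numbers $a_r$ increase. The elements $g_r=G_rG_{r-1}^{-1}$ lie in $\CP$, and $\ell(g_r)\le a_r-a_{r-1}$. Hence $\sum_r\delta(g_r)\le N-RL\le\Delta$.
\end{proof}

We use the clock to steer the last $d=n-3$ rows, leaving row $3$ free. By a \emph{walk} we mean a sequence $\Phi_0,\ldots,\Phi_B\in\GL_d(\MZ)$ such that $\Phi_0=\Phi_B=I$ and $\ell(\Phi_j\Phi_{j-1}^{-1})=1$ for $1\le j\le B$. Given a walk and an integer $m\ge1$, put
\[
K=B+m+1,\qquad R=(B+1)Kd,\qquad\Delta=R+B+m,\qquad L=C\Delta^2.
\]
Let $w_0$ be the word that performs the following steps for $j=0,1,\ldots,B$ in turn.
\begin{enumerate}[(1)]
\item If $j\ge1$, apply the letter $I_3\oplus\Phi_j\Phi_{j-1}^{-1}$.
\item Perform $K$ \emph{rounds}. In each round, for $i=4,\ldots,n$, apply $q$ exactly $L$ times and then apply $e_{2i}$.
\end{enumerate}
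The word $w_0$ has $RL+R+B$ letters, a number polynomial in $B$ and $m$, and each letter has $\ell=1$. Let $A_0$ be its value. For a row $z\in\MZ^d$, let $u(z)$ be the identity matrix with the third row replaced by $(0,0,1,z)$. Define
\begin{equation}\label{eq:instance}
A=A_0\,u(z),\qquad N=RL+\Delta.
\end{equation}

\begin{proposition}\label{pr:walk}
In the above notation, the following statements hold.
\begin{enumerate}[\rm(a)]
\item If $z$ is a sum of $m$ rows, each taken from one of the matrices $\Phi_j$, then inserting $m$ suitable letters $e_{3i}$, $i\ge4$, into $w_0$ gives a word of length $N$ for $A$.
\item If $\ell(A)\le N$, then $z$ is a sum of at most $m$ vectors of the form $y\Phi_j$, where $y\in\MZ^d$ and $\|y\|\le\varphi^{2m+2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The word $w_0$ neither uses nor changes row $3$, so $A$ is $A_0$ with the third row replaced by $(0,0,1,z)$. During the rounds with number $j$, the last $d$ rows of the current matrix are $(0\mid\Phi_j)$. This proves~(a).

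By~\eqref{eq:cocycle}, we have $\mu(A)=\varphi^{RL}$ and $\eta(A)=\sum_{r=1}^R\varphi^{-rL}v_r$. Here, in each round with number $j$, the vectors $v_r$ run through the rows of the $d\times(d+1)$ matrix $(0\mid\Phi_j)$. In particular, they are primitive and have norm at most $\varphi^B$.

Suppose that $\ell(A)\le N$, that is, $\delta(A)\le\Delta$. Take the factorization $A=g_R\cdots g_1$ from Proposition~\ref{pr:clock}, and put $M_r=M(g_r\cdots g_1)$, $M_0=I$. By~\eqref{eq:cocycle}, the row $\eta(g_r)M_{r-1}$ is a nonzero multiple of $v_r$. So Proposition~\ref{pr:small_excess} applies to each $g_r$. The numbers $\varepsilon_r=\delta(g_r)-1$ are nonnegative, and
\begin{equation}\label{eq:budget}
\sum_{r=1}^R\varepsilon_r\le\Delta-R=B+m.
\end{equation}
If $\varepsilon_r=0$, then $M_r\in\CW M_{r-1}$, and $v_r$ is proportional to a row of $M_{r-1}$. Both vectors are primitive, so this row is $\pm v_r$.

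Since $K>B+m$, for each $j$ there is a round with number $j$ in which all $\varepsilon_r$ vanish. Let $r_j$ be the last index of such a round. Up to sign, every row of $(0\mid\Phi_j)$ is a row of $M_{r_j}$. The remaining row of $M_{r_j}$ has first entry $\pm1$, because $\det M_{r_j}=\pm1$. Thus
\[
M_{r_j}\in\CW\,\Psi_j,\qquad\Psi_j=\begin{pmatrix}1&z_j\\0&\Phi_j\end{pmatrix}
\]
for some $z_j\in\MZ^d$. This also holds for $j=-1$ and $j=B+1$ if we set $r_{-1}=0$, $r_{B+1}=R$, $\Phi_{-1}=\Phi_{B+1}=I$, $z_{-1}=0$, and $z_{B+1}=z$.

For $0\le j\le B+1$, let $\kappa_j$ be the sum of $\varepsilon_r$ over $r_{j-1}<r\le r_j$, and consider
\[
\Theta_j=\Psi_j\Psi_{j-1}^{-1}=\begin{pmatrix}1&y_j\\0&\Phi_j\Phi_{j-1}^{-1}\end{pmatrix},\qquad y_j=(z_j-z_{j-1})\Phi_{j-1}^{-1}.
\]
Up to factors from $\CW$ on both sides, $\Theta_j$ is the product of the matrices $M(g_r)$ over the same range of $r$. By Proposition~\ref{pr:small_excess}, if $\kappa_j\le1$, then $\ell(\Theta_j)\le\kappa_j$. In that case at most $\kappa_j$ rows of $\Theta_j$ are not signed standard basis vectors. For $1\le j\le B$ there is such a row among the last $d$ rows, and the first row is another one whenever $y_j\ne0$. Consequently:
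\begin{itemize}
\item for $1\le j\le B$ we have $\kappa_j\ge1$, and $\kappa_j\ge2$ if $y_j\ne0$;
\item for $j=0$ and $j=B+1$ we have $\kappa_j\ge1$ if $y_j\ne0$.
\end{itemize}
Comparing with~\eqref{eq:budget}, we see that at most $m$ of the vectors $y_j$ are nonzero, and that $\kappa_j\le m+1$ for all $j$.

Finally, $\|M(g_r)\|\le\varphi^{2\varepsilon_r}$ for every $r$. This follows from Proposition~\ref{pr:small_excess} if $\varepsilon_r=0$, and from Lemma~\ref{le:sizes} otherwise. Hence $\|y_j\|\le\|\Theta_j\|\le\varphi^{2m+2}$. Since $z=\sum_jy_j\Phi_{j-1}$, statement (b) is proved.
\end{proof}

It matters that the bound on $y$ in (b) depends only on $m$, and not on the length of the walk. This lets us choose the spacing in the walk after the coefficients have been bounded.

\section{$\BGLP$ in polycyclic groups}\label{sec:polycyclic}

In this section $n=6$. Let $\Gamma\le\GL_6(\MZ)$ be the group of all block upper triangular integer matrices with diagonal blocks $Q^a,1,1,Q^b$, where $a,b\in\MZ$. It is an extension of a finitely generated nilpotent group by $\MZ^2$, so it is polycyclic. It is generated by the set $X$ that consists of $q$, the matrix $q'=I_4\oplus Q$, and all $e_{ij}$ with $i<j$ other than $e_{12}$ and $e_{56}$. Each generator has $\ell=1$, so $\ell(g)\le|g|_X$ for $g\in\Gamma$.

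\begin{theorem}\label{th:polycyclic}
$\BGLP(\Gamma,X)$ is $\NP$-complete.
\end{theorem}
\begin{proof}
Consider an instance of $\XC$ on the set $\{1,\ldots,3m\}$. Put $U=3m(m+1)$ and split $\{1,\ldots,U\}$ into sets $I_1,\ldots,I_{3m}$ of size $m+1$. Let $J=13m^2$ and $H=2\varphi^{2m+2}$, and choose an integer $S>2\log_\varphi(2JH^2)$ with $S=O(m)$.

Our walk consists of matrices
\[
\Phi=\begin{pmatrix}1&\alpha\\0&Q^h\end{pmatrix},\qquad\alpha\in\MZ^2=\CO,\quad h\in\MZ.
\]
A step either changes $h$ by $\pm1$, or changes $\alpha$ by $\pm\varphi^h$ by adding or subtracting the last row. For each triple $E$ of the instance, the walk makes the following loop. Starting from the identity, it raises $h$ from $0$ to $US$, and adds $\varphi^h$ to $\alpha$ whenever $h=iS$ with $i\in\bigcup_{k\in E}I_k$. It then retraces its steps. Let
\[
z=\Bigl(m,\ \sum_{i=1}^U\varphi^{iS}\Bigr)\in\MZ\times\CO=\MZ^3,
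\]
and define $A$ and $N$ by~\eqref{eq:instance}. The word $w_0$ is a word in $X^{\pm1}$. By Lemma~\ref{le:short_words}, a word in $X^{\pm1}$ for $A$ can be written in polynomial time. We claim that the instance of $\XC$ is positive if and only if $|A|_X\le N$.

Suppose that $m$ triples cover $\{1,\ldots,3m\}$. They are then disjoint, so $z$ is the sum of the first rows of the matrices at the turning points of their loops. By Proposition~\ref{pr:walk}(a), $|A|_X\le N$.

Conversely, let $|A|_X\le N$. By Proposition~\ref{pr:walk}(b), there are at most $m$ matrices of the walk, with parameters $(\alpha_\nu,h_\nu)$, such that
\begin{equation}\label{eq:cover}
\sum_{i=1}^U\varphi^{iS}=\sum_\nu\bigl(\beta_\nu\alpha_\nu+\gamma_\nu\varphi^{h_\nu}\bigr).
\end{equation}
Here $\beta_\nu\in\MZ$, $\gamma_\nu\in\CO$, and $|\beta_\nu|,|\gamma_\nu|,|\bar\gamma_\nu|\le H$. If the matrix with number $\nu$ belongs to the loop of a triple $E_\nu$, then $\alpha_\nu$ is a sum of distinct powers $\varphi^{iS}$ with $i\in\bigcup_{k\in E_\nu}I_k$. After expanding each $\alpha_\nu$, the equality~\eqref{eq:cover} has at most $U+m(3m+4)\le J$ terms. By Lemma~\ref{le:gap}, each exponent $iS$ on the left is at distance less than $S/2$ from an exponent on the right.

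The exponents $h_\nu$ account for at most $m$ values of $i$. So for every $k$ there is $i\in I_k$ for which $\varphi^{iS}$ occurs in some $\alpha_\nu$, and then $k\in E_\nu$. Thus the triples $E_\nu$ cover $\{1,\ldots,3m\}$.
\end{proof}

\section{$\BGLP$ in $\SL_n(\MZ)$}\label{sec:sl}

For $n=5$ the walk has to take place in $\GL_2(\MZ)$, and there is no spare row to hold $\alpha$. Instead, we create several powers of $\varphi$ at once by interrupting a power of $Q$ with the transposition
\[
T=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Under the identification of $\MZ^2$ with $\CO$, right multiplication by $T$ is the map
\begin{equation}\label{eq:swap}
y\mapsto(2y+\varphi\bar y)/\sqrt5,
\end{equation}
as one checks on $y=1$ and $y=\varphi$. Applying~\eqref{eq:swap} twice, we obtain the following formula for $\Phi=Q^hTQ^{h_2}TQ^{h_1}$ with even $h_2$:
\begin{equation}\label{eq:four}
\begin{split}
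5\,y\Phi={}&4y\,\varphi^{h_1+h_2+h}+2(-1)^h\varphi\bar y\,\varphi^{h_1+h_2-h}\\
&+y\,\varphi^{h_1-h_2+h}-2(-1)^h\varphi\bar y\,\varphi^{h_1-h_2-h}.
\end{split}
\end{equation}
In the same way, $5\,y\Phi$ is a sum of two terms $\beta\varphi^k$ if $\Phi=Q^hTQ^{h_1}$, and it is a single such term if $\Phi=Q^h$. In all three cases the coefficients $\beta$ lie in $\CO$, and $|\beta|,|\bar\beta|\le5\max(|y|,|\bar y|)$.

\begin{theorem}\label{th:sl}
For every $n\ge5$, the problem $\BGLP(\SL_n(\MZ),\CE)$ is $\NP$-complete.
\end{theorem}
\begin{proof}
Consider an instance of $\DNM$, and let $V$ be its largest number. Add $10V$ to each $a_i$, $20V$ to each $b_i$, and $30V$ to each $c_i$. This does not change the answer, and now
\begin{equation}\label{eq:ranges}
10V<a_i\le11V,\qquad20V<b_i\le21V,\qquad30V<c_i\le31V.
\end{equation}
Let $J=7m$ and $H=10\varphi^{2m+2}$. Choose an even integer $S>2\log_\varphi(2JH^2)$ with $S=O(m)$, and put $t=40VS$.

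For each of the $m^2$ pairs $(a,b)=(a_i,b_j)$, put
\[
h_3=aS,\qquad h_2=bS,\qquad h_1=t-h_2-h_3.
\]
The walk makes one loop for each pair. Starting from the identity, it passes through the matrices
\[
Q^h\ \ (1\le h\le h_1),\qquad Q^hTQ^{h_1}\ \ (1\le h\le h_2),\qquad Q^hTQ^{h_2}TQ^{h_1}\ \ (1\le h\le h_3),
\]
and then retraces its steps. Each step is a multiplication by $Q^{\pm1}$ or $(QT)^{\pm1}$, so this is indeed a walk. Define $z$ by
\begin{equation}\label{eq:target}
5z=4m\varphi^t+\sum_{i=1}^m\bigl(2\varphi\cdot\varphi^{t-2a_iS}+\varphi^{t-2b_iS}-2\varphi\cdot\varphi^{t-2c_iS}\bigr).
\end{equation}
By~\eqref{eq:four} with $y=1$, five times the second row at the turning point of the loop of $(a,b)$ equals
\[
4\varphi^t+2\varphi\cdot\varphi^{t-2aS}+\varphi^{t-2bS}-2\varphi\cdot\varphi^{t-2(a+b)S}.
\]
So, if the instance of $\DNM$ is positive, then $z$ is a sum of $m$ rows of matrices of the walk. In particular, if $z\notin\CO$, the instance is negative, and we output a fixed negative instance of $\BGLP$. From now on $z\in\CO=\MZ^2$. For $n>5$, we extend the matrices of the walk by the block $I_{n-5}$ and extend $z$ by zeros. Define $A$ and $N$ by~\eqref{eq:instance}.

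Write each letter of $w_0$ as $\pi s$ with $\pi\in\CW$ and $s\in\CE$, and move the factors $\pi$ to the left. This gives $A_0=\pi_0w_0'$, where $\pi_0\in\CW$ and $w_0'$ is a word in $\CE$ of the same length as $w_0$. Put
\[
A'=\pi_0^{-1}A=w_0'\,u(z)\in\SL_n(\MZ).
\]
The word for $u(z)$ from Lemma~\ref{le:short_words} becomes a word in $\CE$ by the same procedure. Indeed, each letter $(q')^{\pm1}$ is the same transposition times an element of $\CE$, and the number of these letters is even. Thus a word in $\CE$ for $A'$ can be written in polynomial time. We claim that the instance of $\DNM$ is positive if and only if $|A'|_\CE\le N$.

If the instance is positive, then Proposition~\ref{pr:walk}(a) gives a word of length $N$ for~$A$. The inserted letters lie in $\CE$ and do not affect $\pi_0$, so $|A'|_\CE\le N$.

Conversely, let $|A'|_\CE\le N$. Then $\ell(A)\le N$. Apply Proposition~\ref{pr:walk}(b) and keep only the first two coordinates. We find that the right-hand side of~\eqref{eq:target} is a sum of at most $m$ summands $5\,y\Phi$, where $\Phi$ belongs to the walk and $|y|,|\bar y|\le2\varphi^{2m+2}$. Expanding the summands, we obtain a relation with at most $J+1$ terms $\beta\varphi^k$, all with $|\beta|,|\bar\beta|\le H$.

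Define the \emph{depth} of a term $\beta\varphi^k$ to be $(t-k)/S$. The terms of~\eqref{eq:target} have depths $0,2a_i,2b_i,2c_i$, which are distinct even integers. Call the $3m$ nonzero ones \emph{marked}, and say that a term \emph{hits} a marked depth if its own depth differs from it by less than~$1/2$. By Lemma~\ref{le:gap}, every marked depth is hit by a term of some summand $5\,y\Phi$. Clearly, a term hits at most one marked depth.

A summand with $\Phi=Q^h$ or $\Phi=Q^hTQ^{h_1}$ has at most two terms. Consider a summand of the third kind, in the loop of $(a,b)$, and put $\theta=a-h/S\in[0,a]$. By~\eqref{eq:four} and~\eqref{eq:ranges}, the depths of its four terms are
\begin{align*}
\theta&\in[0,11V],&2a-\theta&\in[10V,22V],\\
2b+\theta&\in[40V,53V],&2(a+b)-\theta&\in[50V,64V].
\end{align*}
So the first term hits nothing, and the other three can only hit marked depths of the form $2a_i$, $2b_j$, and $2c_k$, respectively.

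Thus each summand hits at most three marked depths. It follows that there are exactly $m$ summands, each of them hits a triple $(2a_i,2b_j,2c_k)$, and these triples partition the marked depths. For each such triple,
\[
|2a-\theta-2a_i|<\tfrac12,\qquad|2b+\theta-2b_j|<\tfrac12,\qquad2c_k<2(a+b)-\theta+\tfrac12.
\]
The first two inequalities give $a_i+b_j=a+b$, and the third gives $c_k\le a+b$. Hence $c_k\le a_i+b_j$ in every triple. Since $\sum a_i+\sum b_i=\sum c_i$, equality holds in every triple, and the instance of $\DNM$ is positive.
\end{proof}

A word can be multiplied out in polynomial time, so the problem remains $\NP$-hard when the input is a matrix written in binary. Hardness also passes to finite quotients.

\begin{corollary}
Let $n\ge5$. Given a word $w$ in $\CE$, a modulus $k$ in binary, and $N\in\MN$, it is $\NP$-complete to decide whether the image of $w$ in $\SL_n(\MZ/k\MZ)$ is a product of at most $N$ elements of $\CE$.
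\end{corollary}
\begin{proof}
Membership in $\NP$ is clear. Take an instance $(w,N)$ of $\BGLP(\SL_n(\MZ),\CE)$, where $w$ has $p$ letters. We may assume that $N<p$. Put $k=2^{p+1}$. By Lemma~\ref{le:letters}(a), the entries of a product of at most $p$ letters have absolute value at most $\varphi^p<k/2$. So two such products are congruent modulo $k$ only if they are equal, and the statement follows from Theorem~\ref{th:sl}.
\end{proof}

\section{Open questions}\label{sec:questions}

We close with three questions left open by our results. The construction of Section~\ref{sec:prescribing} spends two rows on the clock and one row on the vector $z$, and it needs at least two more rows for the walk. A different argument is therefore required in the two remaining dimensions.

\medskip\noindent{\bf Question.} Is $\BGLP(\SL_n(\MZ),\CE)$ $\NP$-complete for $n=3$ and for $n=4$?

\medskip
Unlike the subset sum problem, the geodesic problem involves the generating set in an essential way, and our lower bounds use the exact singular values of the generators.

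\medskip\noindent{\bf Question.} Is there a polycyclic group, or a group $\SL_n(\MZ)$, in which $\BGLP$ is $\NP$-complete for every finite generating set?

\medskip
Finally, our reductions only distinguish the lengths $N$ and $N+1$, while the length is known up to a constant factor by~\cite{LMR}.

\medskip\noindent{\bf Question.} For fixed $n\ge3$ and $\varepsilon>0$, can $|g|_\CE$ be approximated within the factor $1+\varepsilon$ in polynomial time?

\end{document}
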